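# Inf-sup stability of trace Taylor–Hood elements on graded meshes, with a sharp condition on the pressure stabilization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the trace finite element discretization of the Stokes system on a closed $C^{1,1}$ hypersurface in $\mathbb R^d$, based on continuous $\mathbf P_{k+1}$–$P_k$ bulk elements with volume normal derivative stabilization. A uniform inf-sup condition is proved for all $k\ge1$, all $d\ge2$ and in every $L^r$, $1<r<\infty$. The mesh is only assumed to be shape regular, and the geometry may be exact or approximate. The condition holds already for velocities that are tangential at the Lagrange nodes, which gives a method of optimal order without a penalty term. We also prove that the bound $\rho_p\gtrsim h$ on the pressure stabilization parameter is necessary: for $d=3$ and every $k$, uniform stability fails if $\rho_p/h\to0$, however the other parameters are chosen.

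## 1. Introduction

Viscous films and lipid membranes are modeled by Stokes and Navier–Stokes equations on surfaces [13]. Taylor–Hood elements on fitted surface triangulations have been analyzed in [5, 11, 18]. The trace finite element method [15] uses instead the restrictions to the surface of finite element functions on a bulk mesh. Its stability constants have to be independent of the way the surface cuts that mesh.

Olshanskii, Reusken and Zhiliakov [16] proved such a uniform inf-sup condition for the trace $\mathbf P_2$–$P_1$ pair. They assume a smooth surface in $\mathbb R^3$, exact integration, a quasi-uniform mesh, and a condition on the shape of each cut. The pressure is stabilized by the volume normal derivative term of [3, 9], with weight $\rho_p\simeq h$. Jankuhn, Olshanskii, Reusken and Zhiliakov [14] extended the result to all degrees and to parametric approximations of the surface. To our knowledge this is the strongest result available. It is an $L^2$ estimate for two-dimensional surfaces and meshes with one global mesh size, and the velocity is made tangential by a penalty.

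Several questions are left open by these works. Locally refined meshes are used with trace elements for scalar equations [6, 12], but are not covered for the Stokes problem. For three-dimensional hypersurfaces, the recent error analysis of Olshanskii and Shakipov [17] has to assume the inf-sup property. The need for the pressure stabilization was observed in [16] only numerically, for $k=1$ and the largest admissible velocity stabilization.

We prove two results. The first, Theorem 4.6, is an inf-sup condition for every degree, every dimension and every exponent $1<r<\infty$, on arbitrary shape regular meshes and with no condition on the cuts. It contains the stability theorems of [14, 16]. Moreover, its test velocities are tangential at all Lagrange nodes. Hence the penalty term and one third of the velocity unknowns in $\mathbb R^3$ can be dropped (Theorem 5.1).

The second result, Theorem 6.1, shows that $\rho_p\gtrsim h$ cannot be weakened for any $k$. This remains so even if the velocity is neither stabilized nor penalized.

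The stability proof follows the plan of [16]: Verfürth's reduction [19], a neighborhood estimate, and test functions made of edge bubbles [1, 14]. Integration along normal segments goes back to [9], and the $L^r$ scaling of the stabilization agrees with [17]. Nodal constraints are classical for slip boundary conditions [7], and nodal tangent planes are used on fitted surfaces in [4, 5]. The new ingredients are an elementwise inf-sup estimate, an extremal argument that keeps the normal segments inside the active mesh, an interpolant that is stable on graded meshes, and the two-scale cut in the counterexample.

Sections 2 and 3 introduce the model and the discretization. Section 4 contains the stability analysis and Section 5 the error bound. Necessity of the stabilization is proved in Section 6, and Section 7 concludes.

## 2. Mathematical model

Let $\Gamma\subset\mathbb R^d$, $d\ge2$, be a compact connected $C^{1,1}$ hypersurface without boundary, with signed distance function $\phi$. We fix a neighborhood $U=\{|\phi|<\delta\}$ in which the normal $\mathbf n=\nabla\phi$ and the closest point map $\pi(x)=x-\phi(x)\mathbf n(x)$ are Lipschitz. We write $\mathbf P=\mathbf I-\mathbf n\mathbf n^T$ and $w^e=w\circ\pi$.

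The tangential gradient is $\nabla_\Gamma$. For a vector field, $D_\Gamma\mathbf u$ is the matrix with rows $\nabla_\Gamma u_i$, $E_s(\mathbf u)$ is the symmetric part of $\mathbf PD_\Gamma\mathbf u$, and $\operatorname{div}_\Gamma\mathbf u=\operatorname{tr}E_s(\mathbf u)$. Set
$$
a(\mathbf u,\mathbf v)=\int_\Gamma\big(2E_s(\mathbf u):E_s(\mathbf v)+\mathbf u\cdot\mathbf v\big)\,ds,\qquad
b(\mathbf v,q)=-\int_\Gamma q\operatorname{div}_\Gamma(\mathbf P\mathbf v)\,ds .
$$
For $q\in H^1(\Gamma)$ we have $b(\mathbf v,q)=\int_\Gamma\mathbf v\cdot\nabla_\Gamma q\,ds$.

Given a tangential force $\mathbf f\in L^2(\Gamma)^d$ and a source $g\in L^2_0(\Gamma)$, the surface Stokes problem asks for a tangential $\mathbf u\in H^1(\Gamma)^d$ and $p\in L^2_0(\Gamma)$ with
$$
a(\mathbf u,\mathbf v)+b(\mathbf v,p)=(\mathbf f,\mathbf v),\qquad b(\mathbf u,q)=-(g,q)\tag{2.1}
$$
for all tangential $\mathbf v\in H^1(\Gamma)^d$ and all $q\in L^2(\Gamma)$. On $C^2$ surfaces in $\mathbb R^3$ this problem is well posed, and Korn's inequality $\|\mathbf v\|_{H^1(\Gamma)}^2\le C\,a(\mathbf v,\mathbf v)$ holds for tangential $\mathbf v$ [13].

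We need the following standard form of the continuous inf-sup property.

**Lemma 2.1.** *Let $1<s<\infty$ and let $f\in L^s(\Gamma)$ have mean value zero. There is a tangential field $\mathbf u$ with $\|\mathbf u\|_{W^{1,s}(\Gamma)}\le C\|f\|_{L^s(\Gamma)}$ and $\int_\Gamma\mathbf u\cdot\nabla_\Gamma p\,ds=\int_\Gamma fp\,ds$ for all Lipschitz functions $p$.*

*Proof.* Cover $\Gamma$ by finitely many sets $\Phi_j(B_j)$, where $\Phi_j$ is a $C^{1,1}$ graph parametrization over a ball $B_j$, with area element $J_j$. Since $\Gamma$ is connected, we can write $f=\sum_jf_j$, where $f_j$ vanishes outside $\Phi_j(B_j)$, has mean value zero, and satisfies $\|f_j\|_{L^s}\le C\|f\|_{L^s}$. For this, use a partition of unity and move the mean values along a spanning tree of the overlap graph.

Bogovskiĭ's theorem [8, Section III.3] gives $\mathbf w_j\in W_0^{1,s}(B_j)^{d-1}$ with $\operatorname{div}\mathbf w_j=-J_j\,f_j\circ\Phi_j$ and $\|\mathbf w_j\|_{W^{1,s}}\le C\|f_j\|_{L^s}$. Define $\mathbf u_j\circ\Phi_j=J_j^{-1}D\Phi_j\mathbf w_j$ and extend by zero. The matrix $J_j^{-1}D\Phi_j$ is Lipschitz, and
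$$
\int_\Gamma\mathbf u_j\cdot\nabla_\Gamma p\,ds=\int_{B_j}\mathbf w_j\cdot\nabla(p\circ\Phi_j)=\int_\Gamma f_jp\,ds .
$$
Take $\mathbf u=\sum_j\mathbf u_j$. ∎

## 3. Finite element discretization

Let $\mathcal T_h$ be a conforming triangulation, by closed simplices, of a polytope containing $U$. We assume only shape regularity: each simplex $T$, of diameter $h_T$, contains a ball of radius $\varrho h_T$.

Integrals are taken over a surface
$$
\Gamma_h=X(\Gamma),\qquad X(y)=y+\zeta(y)\mathbf n(y),
$$
where $\zeta$ is Lipschitz and $|\zeta|<\delta$. A simplex is *active* if it meets $\Gamma_h$. The active simplices form the mesh $\mathcal T_h^\Gamma$ with union $\Omega_h$, and $h$ is their largest diameter. The mesh function $\mathsf h$ equals $h_T$ on $T$. Sums over $T$ always run over $\mathcal T_h^\Gamma$.

We partition $\Gamma_h$ into disjoint Borel sets $\Gamma_T\subset T$. On $\Gamma_T$, derivatives and piecewise constant coefficients are taken from $T$. The set of active simplices touching $T$ is $\omega(T)$, and $\omega^2(T)=\bigcup_{K\in\omega(T)}\omega(K)$.

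Let $V_h^l$ be the space of continuous piecewise polynomials of degree $l$ on $\mathcal T_h^\Gamma$, and fix $k\ge1$. To each Lagrange node $a$ of $V_h^{k+1}$ we attach a unit vector $\mathbf n_a$. The velocity spaces are
$$
\mathbf U_h=(V_h^{k+1})^d,\qquad \mathbf U_h^0=\{\mathbf v\in\mathbf U_h:\ \mathbf v(a)\cdot\mathbf n_a=0\ \text{ for all nodes }a\}.
$$
With a matrix field $\mathbf M$ on $\Gamma_h$, a vector field $\mathbf m$ on $\Omega_h$ and a piecewise constant parameter $\rho_p\ge0$, we define
$$
b_h(\mathbf v,q)=\int_{\Gamma_h}\mathbf v\cdot\mathbf M\nabla q\,ds,\qquad
s_h(p,q)=\int_{\Omega_h}\rho_p(\mathbf m\cdot\nabla p)(\mathbf m\cdot\nabla q)\,dx .
$$

**Assumption 3.1.** There is a constant $C_G$ such that, for every active $T$, each of the following quantities is bounded almost everywhere by $C_Gh_T$:
$$
|\zeta|+|\nabla_\Gamma\zeta|\ \text{ on }\pi(\Gamma_T),\qquad |\mathbf M-\mathbf P|\ \text{ on }\Gamma_T,\qquad|\mathbf m-\mathbf n|\ \text{ on }T .
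$$
Also $|\mathbf n_a-\mathbf n(a)|\le C_Gh_T$ for all nodes $a\in T$.

**Remark 3.2 (Examples).** *Exact geometry* means $\zeta=0$, $\mathbf M=\mathbf P$, $\mathbf m=\mathbf n$ and $\mathbf n_a=\mathbf n(a)$. Then $b_h=b$.

The parametric method of [14] is also covered. There the zero level $\Gamma^{\rm lin}$ of a piecewise linear level set function is mapped by $\Theta_h$, with $|\Theta_h-\mathrm{id}|\lesssim h^2$ and $|D\Theta_h-\mathbf I|\lesssim h$ [9]. Let $\mathbf n_h$ and $\mathbf P_h$ be the normal and the tangential projection of the mapped surface, and $J$ the ratio of the surface measures. Pulling back by $\Theta_h$ gives our setting, with
$$
\Gamma_h=\Gamma^{\rm lin},\qquad\mathbf M=J\,(\mathbf P_h\circ\Theta_h)D\Theta_h^{-T},\qquad\mathbf m=(\det D\Theta_h)^{1/2}D\Theta_h^{-1}(\mathbf n_h\circ\Theta_h).
$$

For exact geometry, let $Q_h=V_h^k\cap L_0^2(\Gamma)$ and
$$
A_h(\mathbf u,\mathbf v)=a(\mathbf P\mathbf u,\mathbf P\mathbf v)+\int_\Gamma\tau(\mathbf u\cdot\mathbf n)(\mathbf v\cdot\mathbf n)\,ds+\int_{\Omega_h}\rho_u(\nabla\mathbf u\,\mathbf n)\cdot(\nabla\mathbf v\,\mathbf n)\,dx,
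$$
with piecewise constant $\tau,\rho_u\ge0$. For $\mathbf W_h=\mathbf U_h$ or $\mathbf W_h=\mathbf U_h^0$, the discrete solution $(\mathbf u_h,p_h)\in\mathbf W_h\times Q_h$ is defined by
$$
A_h(\mathbf u_h,\mathbf v)+b(\mathbf v,p_h)=(\mathbf f,\mathbf v),\qquad b(\mathbf u_h,q)-s_h(p_h,q)=-(g,q)\tag{3.1}
$$
for all $(\mathbf v,q)\in\mathbf W_h\times Q_h$. The choice $\mathbf W_h=\mathbf U_h$, $\tau\simeq h^{-2}$ is the consistent penalty method of [14, 16]. The choice $\mathbf W_h=\mathbf U_h^0$, $\tau=0$ is the penalty-free method.

The constants in $\lesssim$ and $\simeq$ depend only on the shape of $\Gamma$, on $k,r,\varrho,C_G$, and on the constants in the assumed bounds for the parameters. Throughout, $h\le h_0$, where $h_0\le1$ depends on the same quantities.

Shape regularity has the following consequences for active simplices $T$ and $K$.

* **(M1)** Boundedly many simplices touch $T$, and their diameters are comparable to $h_T$.
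* **(M2)** There is $c_1\in(0,1)$ such that every simplex within distance $c_1h_T$ of $T$ touches $T$. Moreover, if $\sigma$ is a face of $T$ of any dimension, with barycenter $x_\sigma$, then every simplex meeting the ball $B(x_\sigma,c_1h_T)$ contains $\sigma$.
* **(M3)** If $\operatorname{dist}(K,T)\le Rh_T$, then $h_K\le C(R)h_T$.

Property (M2) holds because the hat functions of the vertices of $T$ have gradients $O(h_T^{-1})$. For (M3), either $c_1h_K\le Rh_T$, or $T$ touches $K$ by (M2).

## 4. Stability analysis of trace Taylor–Hood elements

Put $\|\mathbf v\|_A^2=A_h(\mathbf v,\mathbf v)$ and $\|q\|_h^2=\|q\|_{L^2(\Gamma)}^2+s_h(q,q)$. The stability condition studied in [14, 16] is
$$
\beta\|q\|_h\le\sup_{\mathbf v\in\mathbf W_h,\ \|\mathbf v\|_A\neq0}\frac{b(\mathbf v,q)}{\|\mathbf v\|_A}+s_h(q,q)^{1/2}\qquad\forall\,q\in Q_h,\tag{4.1}
$$
with $\beta>0$ independent of the mesh and of the position of $\Gamma$ in it.

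We shall deduce (4.1) from an estimate in stronger, parameter-free norms. Let $1<r<\infty$, $r'=r/(r-1)$, and
$$
\|w\|_{0,r}=\Big(\sum_Th_T^{-1}\|w\|_{L^r(T)}^r\Big)^{1/r},\qquad\|\mathbf v\|_{1,r}=\|\mathbf v\|_{0,r}+\|\nabla\mathbf v\|_{0,r}.
$$
For piecewise polynomials $w$ of bounded degree,
$$
\|w\|_{0,r}^r\simeq\sum_Th_T^{d-1}\|w\|_{L^\infty(T)}^r\gtrsim\|w\|_{L^r(\Gamma_h)}^r,\tag{4.2}
$$
because $|\Gamma_T|\lesssim h_T^{d-1}$. The estimate to be proved is
$$
\min_{c\in\mathbb R}\|q-c\|_{0,r}\lesssim\mathcal S_r(q)+\|\mathsf h\,\mathbf m\cdot\nabla q\|_{0,r},\qquad
\mathcal S_r(q):=\sup_{\mathbf v\in\mathbf U_h^0\setminus\{0\}}\frac{b_h(\mathbf v,q)}{\|\mathbf v\|_{1,r'}},\tag{4.3}
$$
for all $q\in V_h^k$. For $r=2$ and $\rho_p=\mathsf h$, the last term of the inequality equals $s_h(q,q)^{1/2}$.

Section 4.1 reduces (4.3) to a bound for $\mathsf h\nabla q$ and states a neighborhood estimate, which is proved in Section 4.2. In Section 4.3 we bound $\nabla q$ element by element and sum the results.

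### 4.1. Reduction to an estimate for the pressure gradient

In [16] a continuous velocity is extended along normals and then interpolated. The stability of that extension relies on the bounded overlap of the sets $\pi(T)$, which can fail on graded meshes. We use surface averages and the maximal function instead.

**Lemma 4.1.** *For all $q\in V_h^k$,*
$$
\min_{c\in\mathbb R}\|q-c\|_{L^r(\Gamma_h)}\lesssim\mathcal S_r(q)+\|\mathsf h\nabla q\|_{0,r}.
$$

*Proof.* For each active $T$ choose $y_T\in\Gamma_h\cap T$. Let $\Delta_T\subset D_T$ be the pieces of $\Gamma$ around $\pi(y_T)$ that are graphs over the tangent balls of radii $c_2h_T$ and $C_2h_T$.

Take $c_2$ so small that $X(\Delta_T)$ lies within distance $c_1h_T$ of $T$. If $y\in\Delta_T$ and $X(y)\in\Gamma_K$, then $T\in\omega(K)$ by (M2). Thus the sets $\Delta_T$ have bounded overlap. Take $C_2$ so large that $D_T$ contains $\pi(\Gamma_T)$ and all $\Delta_K$ with $K\in\omega(T)$.

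Let $\mathbf u\in W^{1,r'}(\Gamma)^d$ be tangential. Denote by $\bar{\mathbf u}_T$ and $\alpha_T$ the mean values over $D_T$ of $\mathbf u$ and of $|\mathbf u|+|D_\Gamma\mathbf u|$. At every point of $\Delta_T$, the number $\alpha_T$ is bounded by a constant times the Hardy–Littlewood maximal function of $|\mathbf u|+|D_\Gamma\mathbf u|$. The maximal operator is bounded on $L^{r'}(\Gamma)$, so
$$
\sum_Th_T^{d-1}\alpha_T^{r'}\lesssim\|\mathbf u\|_{W^{1,r'}(\Gamma)}^{r'}.\tag{4.4}
$$

For each node $a$ choose an active $T_a\ni a$, and let $\bar{\mathbf u}_a$ be the mean value of $\mathbf u$ over $\Delta_{T_a}$. Define $J_h\mathbf u\in\mathbf U_h^0$ by the nodal values $(\mathbf I-\mathbf n_a\mathbf n_a^T)\bar{\mathbf u}_a$.

Let $a\in T$. The Poincaré inequality in $L^1(D_T)$ gives $|\bar{\mathbf u}_a-\bar{\mathbf u}_T|\lesssim h_T\alpha_T$. Since $\mathbf u\cdot\mathbf n=0$ and $|\mathbf n_a-\mathbf n|\lesssim h_T$ on $\Delta_{T_a}$, we also have $|\mathbf n_a\cdot\bar{\mathbf u}_a|\lesssim h_T\alpha_T$. Hence $\|J_h\mathbf u-\bar{\mathbf u}_T\|_{L^\infty(T)}\lesssim h_T\alpha_T$. The inverse and Poincaré inequalities now yield
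$$
\|J_h\mathbf u\|_{W^{1,\infty}(T)}\lesssim\alpha_T,\qquad\int_{\pi(\Gamma_T)}|\mathbf u-(J_h\mathbf u)\circ X|\,ds\lesssim h_T^d\alpha_T.\tag{4.5}
$$
In particular, $\|J_h\mathbf u\|_{1,r'}\lesssim\|\mathbf u\|_{W^{1,r'}(\Gamma)}$ by (4.2) and (4.4).

The function $p=q\circ X$ is Lipschitz. By Assumption 3.1, the Jacobian of $X$ on $\pi(\Gamma_T)$ is $1+O(h_T)$, and there
$$
|\nabla_\Gamma p-(\mathbf M\nabla q)\circ X|\lesssim h_T\|\nabla q\|_{L^\infty(T)}.
$$
With (4.5), Hölder's inequality and (4.4), this gives
$$
\Big|\int_\Gamma\mathbf u\cdot\nabla_\Gamma p\,ds-b_h(J_h\mathbf u,q)\Big|\lesssim\sum_Th_T^d\alpha_T\|\nabla q\|_{L^\infty(T)}\lesssim\|\mathbf u\|_{W^{1,r'}(\Gamma)}\|\mathsf h\nabla q\|_{0,r}.\tag{4.6}
$$

Let $\bar p$ be the mean value of $p$. By duality there is $f$ with mean value zero, $\|f\|_{L^{r'}(\Gamma)}\le2$ and $\int_\Gamma fp\,ds=\|p-\bar p\|_{L^r(\Gamma)}$. Apply (4.6) to the field $\mathbf u$ that Lemma 2.1 associates with $f$. This proves the lemma. ∎

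To state the next result, we introduce the *local coordinates* of an active simplex $T$. Put $\mathbf n_0=\mathbf n(y_T)$ and $\mathbf P_0=\mathbf I-\mathbf n_0\mathbf n_0^T$. Translate, rotate and dilate so that $y_T=0$, $\operatorname{diam}T=1$, and $\mathbf n_0$ is the last coordinate vector. Points are written $x=(x',z)$. The symbol $h_T$ keeps its meaning as the original diameter. Assumption 3.1 implies
$$
|\mathbf M-\mathbf P_0|,\ |\mathbf m-\mathbf n_0|,\ |\mathbf n_a-\mathbf n_0|\lesssim h_T\qquad\text{on }\omega^2(T).\tag{4.7}
$$
For an edge $E$ with endpoints $x_i,x_j$ and hat functions $\lambda_i,\lambda_j$, we set $\mathbf e_E=x_j-x_i$ and $\chi_E=\lambda_i\lambda_j$.

**Lemma 4.2 (Neighborhood estimate).** *For every active $T$ there are $T'\in\omega(T)$ and a measurable set $\Sigma\subset\Gamma_{T'}$ with the following properties in the local coordinates of $T$.*

*(i) For all $x\in\Sigma$ and $\xi\in\mathbb R^d$,*
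$$
|\xi|^2\lesssim\sum_{E\subset T'}\chi_E(x)(\mathbf e_E\cdot\xi)^2+(\mathbf n_0\cdot\xi)^2 .
$$

*(ii) For all $q\in V_h^{k+1}$, with $Z=\max_{K\in\omega(T)}\|\partial_zq\|_{L^\infty(K)}$,*
$$
\|q\|_{L^\infty(T)}\lesssim\|q\|_{L^1(\Sigma)}+Z,\qquad\|\nabla q\|_{L^\infty(T)}\lesssim\|\nabla q\|_{L^1(\Sigma)}+Z .
$$

A first consequence extends [9, Lemma 7.8] to graded meshes and to $L^r$.

**Corollary 4.3.** *For all $q\in V_h^{k+1}$,*
$$
\|q\|_{0,r}\lesssim\|q\|_{L^r(\Gamma_h)}+\|\mathsf h\,\mathbf m\cdot\nabla q\|_{0,r}.
$$

*Proof.* In local coordinates, norm equivalence for polynomials and (4.7) give
$$
Z\lesssim\max_{K\in\omega(T)}\big(\|\mathbf m\cdot\nabla q\|_{L^r(K)}+h_T\|q\|_{L^\infty(K)}\big).
$$
Insert this in the first bound of (ii), and take $r$-th powers. Scale back, multiply by $h_T^{d-1}$ and sum over $T$. We obtain the assertion with an additional term $Ch\|q\|_{0,r}$ on the right, which is absorbed for small $h$. ∎

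### 4.2. Proof of Lemma 4.2

The surface $\Gamma_h$ is the zero level of $\psi=\phi-\zeta\circ\pi$. Fix $R\simeq1$ such that $\omega^2(T)$ lies in $B(y_T,Rh_T/4)$. For $x\in B(y_T,Rh_T)$, the point $X(\pi x)$ is within $O(h_T)$ of $y_T$. By (M3) it belongs to a set $\Gamma_K$ with $h_K\lesssim h_T$. Hence $|\nabla\psi-\mathbf n_0|\lesssim h_T$ almost everywhere in that ball.

We pass to local coordinates and divide $\psi$ by $h_T$. Then
$$
\psi(x)-z\ \text{ vanishes at }0\text{ and has Lipschitz constant }\iota\lesssim h_T\text{ on }B(0,R).\tag{4.8}
$$
Over $|x'|<R/2$, the surface $\Gamma_h\cap B(0,R)$ is therefore a graph $z=\gamma(x')$ with Lipschitz constant at most $2\iota$. By the choice of $h_0$, we may take $\iota$ as small as needed.

We want to integrate $\partial_zq$ from $T$ to $\Gamma_h$. A vertical segment may, however, cross inactive simplices, where $q$ is not defined. The next lemma provides enough segments that do not.

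**Lemma 4.4.** *There is a ball $S\subset\mathbb R^{d-1}$ of radius $\simeq1$ with the following property. For every $x'\in S$, some point of $T$ is joined to $(x',\gamma(x'))$ by a vertical segment, possibly of length zero, that meets only simplices of $\omega(T)$.*

*Proof.* Put $r_0=c_1\varrho/4$ and $\theta=r_0/4$. Since $T$ is active, $\min_T\psi\le0\le\max_T\psi$.

*Case 1: there are $x_\pm\in T$ with $\pm\psi(x_\pm)\ge\theta$.* The homotheties with centers $x_\pm$ and ratio $\theta/4$ map an inscribed ball of $T$ to two balls of radius $\theta\varrho/4$ in $T$. Their centers are within $\theta/4$ of $x_\pm$, so $\psi$ has opposite signs at these centers. Hence $\psi(y)=0$ at a point $y$ between them, and $B(y,\theta\varrho/4)\subset T$ by convexity. Let $S$ be the ball of radius $\theta\varrho/16$ about $y'$. The graph of $\gamma$ over $S$ lies in the interior of $T$, and segments of length zero suffice.

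*Case 2: $\max_T\psi<\theta$.* The remaining case $\min_T\psi>-\theta$ is symmetric to this one.

Let $y$ maximize $\psi$ on $T$, so that $0\le\psi(y)<\theta$. Let $\sigma$ be the smallest face of $T$ containing $y$. The points $y\pm t(x_\sigma-y)$ lie in $T$ for small $t>0$. By maximality and (4.8), the $z$-coordinates of $x_\sigma$ and $y$ differ by at most $\iota$. Therefore
$$
|\psi(x_\sigma)|\le\theta+2\iota .
$$

The homothety with center $x_\sigma$ and ratio $c_1/4$ maps an inscribed ball of $T$ to a ball $B(x_c,r_0)\subset T\cap B(x_\sigma,c_1/4)$. Let $S$ be the ball of radius $r_0/4$ about $x_c'$. For $x'\in S$ consider the point $x=(x',z_c)\in T$.

Since $x+\frac12r_0\mathbf n_0\in T$, we have $\psi(x)<\theta-\frac12(1-\iota)r_0<0$. On the other hand,
$$
|\psi(x)|\le\theta+2\iota+(1+\iota)\frac{c_1}4\le\frac5{16}c_1+3\iota .
$$
In the upward direction $\psi$ increases at a rate of at least $1-\iota$. For small $\iota$, the upward ray from $x$ thus reaches $\Gamma_h$ within distance $c_1/2$. The resulting segment lies in $B(x_\sigma,c_1)$, and $\psi\le0$ on it.

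Let $K$ be a simplex meeting this segment. By (M2), $K$ contains $\sigma$, and hence the point $y$, where $\psi\ge0$. It also contains a point where $\psi\le0$. So $K$ is active and touches $T$. ∎

*Choice of $T'$ and $\Sigma$.* Call a facet *flat* if its unit normal $\nu=(\nu',\nu_z)$ satisfies $|\nu'|<\kappa$. By shape regularity we can fix $\kappa\in(0,\frac12]$ so that each simplex has at most one flat facet.

Let $\lambda$ be the barycentric coordinate of some $K\in\omega(T)$ that vanishes on a non-flat facet, regarded as an affine function on $\mathbb R^d$. Along the direction $\nu'/|\nu'|$, the function $x'\mapsto\lambda(x',\gamma(x'))$ is monotone, with slope at least $|\nabla\lambda|(\kappa-2\iota)\gtrsim1$ in absolute value. The subset of $S$ on which its modulus is at most $\vartheta$ therefore has measure $\lesssim\vartheta$.

There are boundedly many such $\lambda$. Fix $\vartheta\simeq1$ so that these subsets together cover at most half of $S$, and remove them. By Lemma 4.4, each remaining point of the graph lies in some $\Gamma_K$ with $K\in\omega(T)$. Hence there are $T'\in\omega(T)$ and a set $S'$ of remaining points, with $|S'|\gtrsim1$, such that
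$$
\Sigma:=\{(x',\gamma(x')):x'\in S'\}\subset\Gamma_{T'}.
$$

*Proof of (i).* If $T'$ has no flat facet, all its barycentric coordinates exceed $\vartheta$ on $\Sigma$. Then $\chi_E\ge\vartheta^2$ for all edges of $T'$, and (i) follows from shape regularity.

If $T'$ has a flat facet $F$, then $\chi_E\ge\vartheta^2$ on $\Sigma$ for all edges of $F$. Write $\xi=\xi_F+t\nu$ with $\xi_F$ parallel to $F$. The sum in (i) controls $|\xi_F|^2$. Since $|\nu_z|\ge\frac12$, we have $|t|\le2(|\mathbf n_0\cdot\xi|+|\xi_F|)$. This proves (i).

*Proof of (ii).* We use the multivariate Remez inequality [2] in the following form. If $p$ is a polynomial of bounded degree and $S'$ is a measurable subset of a fixed ball $B$ with $|S'|\gtrsim1$, then
$$
\|p\|_{W^{1,\infty}(B)}\lesssim\|p\|_{L^1(S')}.\tag{4.9}
$$

For $K\in\{T,T'\}$, let $q_K$ be the polynomial that equals $q$ on $K$, and put $p_K(x')=q_K(x',0)$. Norm equivalence gives $|\partial_zq_K|\lesssim Z$ on $B(0,R)$. Since $q_K-p_K$ is a polynomial,
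$$
\|q_K-p_K\|_{W^{1,\infty}(B(0,R))}\lesssim Z.\tag{4.10}
$$

On each segment of Lemma 4.4, $q$ is continuous and piecewise polynomial, with $|\partial_zq|\le Z$. With (4.10) this gives $|p_T-p_{T'}|\lesssim Z$ on $S'$. By (4.9), $\|p_T-p_{T'}\|_{W^{1,\infty}}\lesssim Z$.

Finally, apply (4.9) to $p_{T'}$ and to its first derivatives, and use (4.10) again:
$$
\|p_{T'}\|_{L^\infty}\lesssim\|q\|_{L^1(\Sigma)}+Z,\qquad\|\nabla p_{T'}\|_{L^\infty}\lesssim\|\nabla q\|_{L^1(\Sigma)}+Z .
$$
These bounds and (4.10) for $K=T$ prove (ii). ∎

### 4.3. The inf-sup condition holds for all degrees and dimensions

For $q\in V_h^k$ define, in the original coordinates,
$$
G_T=\|\nabla q\|_{L^\infty(T)},\qquad G_T^*=\max_{K\in\omega^2(T)}G_K,\qquad N_T=\max_{K\in\omega^2(T)}|K|^{-1}\|\mathbf m\cdot\nabla q\|_{L^1(K)},
$$
$$
L_T=h_T^{1-d}\max\{b_h(\mathbf v,q):\ \mathbf v\in\mathbf U_h^0,\ |\mathbf v|\le1,\ \mathbf v=0\text{ outside }\omega^2(T)\}.
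$$

**Lemma 4.5 (Local inf-sup estimate).** *For every active $T$,*
$$
G_T^2\lesssim(L_T+N_T)\,G_T^*+h_T(G_T^*)^2 .
$$

*Proof.* Passing to the local coordinates of $T$ multiplies $G_T,G_T^*,N_T,L_T$ by the same factor, so we may work in these coordinates. Let $Z^*=\max_{K\in\omega^2(T)}\|\partial_zq\|_{L^\infty(K)}$. Then $Z^*\le G_T^*$. By norm equivalence and (4.7),
$$
Z^*\lesssim N_T+h_TG_T^*.\tag{4.11}
$$

Take $T'$ and $\Sigma$ from Lemma 4.2 and set
$$
\mathbf w=\sum_{E\subset T'}\chi_E\,(\mathbf e_E\cdot\nabla q)\,\mathbf e_E .
$$
On a face containing $E$, the derivative $\mathbf e_E\cdot\nabla q$ is tangential and hence single valued. On any other face $\chi_E=0$. Thus $\mathbf w$ is continuous and belongs to $\mathbf U_h$. It vanishes outside $\omega(T')\subset\omega^2(T)$, and $|\mathbf w|\lesssim G_T^*$. Furthermore,
$$
\mathbf w\cdot\nabla q=\sum_{E\subset T'}\chi_E(\mathbf e_E\cdot\nabla q)^2\ge0\qquad\text{on every active simplex}.\tag{4.12}
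$$

Let $\mathbf v\in\mathbf U_h^0$ have the nodal values $(\mathbf I-\mathbf n_a\mathbf n_a^T)\mathbf w(a)$. This function also vanishes outside $\omega^2(T)$, and $|\mathbf v-\mathbf P_0\mathbf w|\lesssim h_TG_T^*$ by (4.7). Using (4.7) once more, and $\mathbf P_0\nabla q=\nabla q-(\partial_zq)\mathbf n_0$, we get
$$
|\mathbf v\cdot\mathbf M\nabla q-\mathbf w\cdot\nabla q|\lesssim Z^*G_T^*+h_T(G_T^*)^2\qquad\text{on }\Gamma_h.
$$
Both parts of Lemma 4.2 and (4.12) now give
$$
G_T^2\lesssim\int_\Sigma|\nabla q|^2ds+(Z^*)^2\lesssim\int_{\Gamma_h}\mathbf w\cdot\nabla q\,ds+(Z^*)^2\lesssim|b_h(\mathbf v,q)|+Z^*G_T^*+h_T(G_T^*)^2 .
$$
Since $|b_h(\mathbf v,q)|\lesssim L_TG_T^*$, the assertion follows from (4.11). ∎

**Theorem 4.6.** *Let $d\ge2$, $k\ge1$ and $1<r<\infty$. Let $\Gamma\subset\mathbb R^d$ be a compact connected $C^{1,1}$ hypersurface without boundary, let the mesh be shape regular, and let Assumption 3.1 hold. Then, for $h\le h_0$ and all $q\in V_h^k$,*
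$$
\min_{c\in\mathbb R}\|q-c\|_{0,r}\le C\Big(\sup_{\mathbf v\in\mathbf U_h^0\setminus\{0\}}\frac{b_h(\mathbf v,q)}{\|\mathbf v\|_{1,r'}}+\|\mathsf h\,\mathbf m\cdot\nabla q\|_{0,r}\Big).
$$
*The constants $C$ and $h_0$ depend only on the shape of $\Gamma$ and on $k,r,\varrho,C_G$.*

*Proof.* For a family of nonnegative numbers $x=(x_T)$, write $[x]=(\sum_Th_T^{d-1+r}x_T^r)^{1/r}$. By (M1), (4.2) and Hölder's inequality,
$$
[G^*]\lesssim[G]\simeq\|\mathsf h\nabla q\|_{0,r},\qquad[N]\lesssim\|\mathsf h\,\mathbf m\cdot\nabla q\|_{0,r}.
$$
Lemma 4.5 and Young's inequality give, for every $\epsilon\in(0,1)$,
$$
G_T\lesssim\epsilon^{-1}(L_T+N_T)+(\epsilon+h^{1/2})G_T^*.
$$
Apply $[\,\cdot\,]$, and choose $\epsilon$ and $h_0$ so small that the last term is absorbed. Then $[G]\lesssim[L]+[N]$.

To bound $[L]$, let $\mathbf v_T$ attain the maximum in the definition of $L_T$, and put
$$
\mathbf v=\sum_Th_T^rL_T^{r-1}\mathbf v_T\in\mathbf U_h^0 .
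$$
Then $b_h(\mathbf v,q)=[L]^r$. The supports of the $\mathbf v_T$ have bounded overlap, and $|\mathbf v_T|+|\nabla\mathbf v_T|\lesssim h_T^{-1}$. Hence
$$
\|\mathbf v\|_{1,r'}^{r'}\lesssim\sum_Th_T^{d-1}(h_TL_T)^{(r-1)r'}=[L]^r .
$$
It follows that $[L]\lesssim\mathcal S_r(q)$, and therefore
$$
\|\mathsf h\nabla q\|_{0,r}\lesssim\mathcal S_r(q)+\|\mathsf h\,\mathbf m\cdot\nabla q\|_{0,r}.
$$
Insert this in Lemma 4.1, and apply Corollary 4.3 to $q-c$. ∎

**Corollary 4.7.** *Assume exact geometry and*
$$
0\le\tau\lesssim\mathsf h^{-2},\qquad0\le\rho_u\lesssim\mathsf h^{-1},\qquad\rho_p\gtrsim\mathsf h .
$$
*Then (4.1) holds with $\beta\gtrsim1$ for $\mathbf W_h=\mathbf U_h^0$, and hence for $\mathbf W_h=\mathbf U_h$. If $\Gamma$ is of class $C^{2,1}$, it suffices that $\tau\lesssim\mathsf h^{-4}$.*

*Proof.* Let $\mathbf v\in\mathbf U_h^0$. On $T$, the polynomial $\mathbf v\cdot\mathbf n_0$ has the nodal values $\mathbf v(a)\cdot(\mathbf n_0-\mathbf n_a)$. Hence
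$$
\|\mathbf v\cdot\mathbf n\|_{L^\infty(T)}\lesssim h_T\|\mathbf v\|_{L^\infty(T)}.\tag{4.13}
$$

Suppose that $\Gamma\in C^{2,1}$, and let $I_h$ denote nodal interpolation. Since $I_h(\mathbf v\cdot\mathbf n)=0$, we have $\mathbf v\cdot\mathbf n=w-I_hw$ on $T$, where $w=\mathbf v\cdot(\mathbf n-\mathbf n_0)$. An inverse inequality gives $|w|_{W^{2,\infty}(T)}\lesssim\|\mathbf v\|_{W^{1,\infty}(T)}$. So in this case $\|\mathbf v\cdot\mathbf n\|_{L^\infty(T)}\lesssim h_T^2\|\mathbf v\|_{W^{1,\infty}(T)}$.

In both cases, (4.2) yields $\|\mathbf v\|_A\lesssim\|\mathbf v\|_{1,2}$. For $q\in Q_h$ we have $\|q\|_{L^2(\Gamma)}\lesssim\min_c\|q-c\|_{0,2}$ and $\|\mathsf h\,\mathbf n\cdot\nabla q\|_{0,2}^2\lesssim s_h(q,q)$. Now apply Theorem 4.6 with $r=2$. ∎

**Remark 4.8.** The only property of the velocity norm used here is $\|\mathbf v\|_A\lesssim\|\mathbf v\|_{1,2}$ on $\mathbf U_h^0$. By (4.13), this bound also holds for both energy norms in [16] and, after pulling back as in Remark 3.2, for the energy norm in [14]. The stability theorems of these papers are thus special cases of Theorem 4.6. The case $d=4$ covers the three-dimensional hypersurfaces considered in [17].

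## 5. Error bounds

We now analyze (3.1) without a penalty term. Let $d=3$, $\Gamma\in C^2$, and assume exact geometry. Take
$$
\mathbf W_h=\mathbf U_h^0,\qquad\tau=0,\qquad\mathsf h\lesssim\rho_u\lesssim\mathsf h^{-1},\qquad\rho_p\simeq\mathsf h .
$$

**Theorem 5.1.** *Problem (3.1) has a unique solution. If the solution of (2.1) satisfies $\mathbf u^e\in H^{k+2}(\Omega_h)^3$ and $p^e\in H^{k+1}(\Omega_h)$, then*
$$
\|\mathbf u-\mathbf P\mathbf u_h\|_{H^1(\Gamma)}+\|p-p_h\|_{L^2(\Gamma)}+h^{-1}\|\mathbf u_h\cdot\mathbf n\|_{L^2(\Gamma)}\lesssim\mathcal E_h,
$$
*where*
$$
\mathcal E_h^2=\sum_Th_T^{2k+1}\big(|\mathbf u^e|_{H^{k+2}(T)}^2+|p^e|_{H^{k+1}(T)}^2\big).
$$

*Proof.* For $\mathbf v\in\mathbf U_h^0$, Corollary 4.3 applied to each component and (4.13) give $\|\mathbf v\|_{0,2}\lesssim\|\mathbf v\|_A+h\|\mathbf v\|_{0,2}$. For small $h$ we conclude that
$$
\|\mathbf v\|_{0,2}\lesssim\|\mathbf v\|_A,\qquad\|\mathbf v\cdot\mathbf n\|_{L^2(\Gamma)}\lesssim h\|\mathbf v\|_A.\tag{5.1}
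$$
Thus $A_h$ is positive definite on $\mathbf U_h^0$. Together with (4.1), this gives unique solvability.

The nodal interpolant $I_h\mathbf u^e$ belongs to $\mathbf U_h^0$. Let $p_I\in Q_h$ be the degree $k$ interpolant of $p^e$ minus its mean value over $\Gamma$. Put $\boldsymbol\xi=\mathbf u^e-I_h\mathbf u^e$ and $\eta=p^e-p_I$. We use the standard local interpolation estimates, in $W^{1,\infty}(T)$ and $L^\infty(T)$ for $\mathbf u^e$, and in $L^\infty(T)$ and $H^1(T)$ for $p^e$. Since $|\Gamma_T|\lesssim h_T^2$, they yield
$$
\|\boldsymbol\xi\|_A+h^{-1}\|\boldsymbol\xi\|_{L^2(\Gamma)}+\|\eta\|_h\lesssim\mathcal E_h .
$$

The pair $(\mathbf u^e,p^e)$ satisfies the equations (3.1), because its normal derivatives vanish and $\mathbf P\mathbf v$ is an admissible test function in (2.1). Hence $\mathbf e=\mathbf u_h-I_h\mathbf u^e$ and $e_p=p_h-p_I$ satisfy
$$
A_h(\mathbf e,\mathbf v)+b(\mathbf v,e_p)=A_h(\boldsymbol\xi,\mathbf v)+b(\mathbf v,\eta),\qquad b(\mathbf e,q)-s_h(e_p,q)=b(\boldsymbol\xi,q)-s_h(\eta,q).
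$$
Note that $|b(\mathbf v,q)|\lesssim\|\mathbf v\|_A\|q\|_{L^2(\Gamma)}$. Testing with $(\mathbf e,-e_p)$ gives
$$
\|\mathbf e\|_A^2+s_h(e_p,e_p)\lesssim\mathcal E_h\big(\|\mathbf e\|_A+\|e_p\|_h\big).
$$
The first equation and (4.1) give $\|e_p\|_h\lesssim\|\mathbf e\|_A+\mathcal E_h+s_h(e_p,e_p)^{1/2}$. Therefore $\|\mathbf e\|_A+\|e_p\|_h\lesssim\mathcal E_h$. The theorem follows from Korn's inequality, (5.1), and the identity $\mathbf u_h\cdot\mathbf n=(\mathbf e-\boldsymbol\xi)\cdot\mathbf n$. ∎

For a smooth surface and a quasi-uniform mesh, $\mathcal E_h\lesssim h^{k+1}(\|\mathbf u\|_{H^{k+2}(\Gamma)}+\|p\|_{H^{k+1}(\Gamma)})$. This is the optimal order obtained with a penalty in [14, 16].

## 6. Necessity of the pressure stabilization

One might expect that $\rho_p$ can be reduced if $\rho_u$ is reduced as well, since more velocities then have a small norm. We show that this is false in general. In this section $d=3$, the geometry is exact, the parameters are constant, and $h$ is the scale of a quasi-uniform mesh.

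**Theorem 6.1.** *Let $k\ge1$, and let $\Gamma$ be a smooth closed surface containing an open planar piece $\Gamma_0$. There are a shape regular, quasi-uniform triangulation $\widehat{\mathcal T}$ of $\mathbb R^3$ and constants $\varepsilon_0,h_0,C>0$ with the following property. For all $h\le h_0$ and $0<\varepsilon\le\varepsilon_0$, some rigid motion of $h\widehat{\mathcal T}$ gives a mesh on which a nonzero $q\in Q_h$ satisfies*
$$
|b(\mathbf v,q)|\le C\varepsilon\,\|E_s(\mathbf P\mathbf v)\|_{L^2(\Gamma_0)}\|q\|_{L^2(\Gamma)}\qquad\forall\,\mathbf v\in\mathbf U_h,\tag{6.1}
$$
$$
s_h(q,q)\le C\,\frac{\rho_p}h\,\varepsilon^{-6k-2}\|q\|_{L^2(\Gamma)}^2.\tag{6.2}
$$

The pressure is concentrated on a triangle of size $\varepsilon$, and drops to zero across two strips of width $\varepsilon^3$. The strips force the velocity to be almost constant on the boundary of the triangle. Inside the triangle we use a Jacobi polynomial mode, of the kind known from the Scott–Vogelius element (see [10]).

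*Proof.* Steps 1 to 4 are carried out for $h=1$, with constants independent of $\varepsilon$.

*Step 1: the mesh and the plane.* Start from the Freudenthal triangulation of $\mathbb R^3$. Choose a tetrahedron $T_0=[x_0,x_1,x_2,x_3]$, and let $H_0$ be the plane of its facet $F=[x_0,x_1,x_2]$. Move the neighbors of $x_0$ that lie in $H_0$, other than $x_1$ and $x_2$, slightly off this plane. Then split $T_0$ into four tetrahedra at its barycenter $a$. This defines $\widehat{\mathcal T}$. By construction, $F$ is the only facet through $x_0$ that lies in $H_0$.

Use the affine coordinates $x=x_0+\sum_{i=1}^3\xi_i(x_i-x_0)$, and put $\xi_0=1-\xi_1-\xi_2-\xi_3$. The hat function of $a$ is $\lambda_a=4\min_{0\le i\le3}\xi_i$ on $T_0$, and zero elsewhere. Consider the plane
$$
H=\{\xi_3=\varepsilon^2(\varepsilon-\xi_1-\xi_2)\},
$$
parametrized by $(\xi_1,\xi_2)$. It cuts $T_0$ in the triangle $\widetilde K=\{\xi_1,\xi_2\ge0,\ \xi_1+\xi_2\le\varepsilon\}$. It cuts the tetrahedron $[x_0,x_1,x_2,a]$ in the triangle $K$ with vertices
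$$
(\varepsilon,0),\qquad(0,\varepsilon),\qquad(\mu,\mu),\qquad\text{where }\mu=\frac{\varepsilon^3}{1+2\varepsilon^2}.
$$
On $\widetilde K\setminus K$ we have $\min(\xi_1,\xi_2)\le\mu$, so $|\widetilde K\setminus K|\lesssim\varepsilon^4$. The function $t=\lambda_a/(4\mu)$ satisfies $0\le t\le1$ on $H$. On $K$ it is the barycentric coordinate of the vertex $(\mu,\mu)$.

*Step 2: the pressure.* Let $f$ be a polynomial of degree $k$ such that $f(0)=0$ and $f'$ is the orthogonal polynomial of degree $k-1$ for the weight $t(1-t)^3$ on $(0,1)$. Put $q=f(t)$. This is a continuous piecewise polynomial of degree $k$, supported in $T_0$, and
$$
|q|\lesssim1\ \text{ on }H,\qquad\|q\|_{L^2(H)}\gtrsim\varepsilon,\qquad|\nabla q|\lesssim\varepsilon^{-3k}\ \text{ on }T_0.\tag{6.3}
$$
We claim that
$$
\int_Kq\operatorname{div}\mathbf w\,ds=0\qquad\text{for all }\mathbf w\in P_{k+1}(K)^2\text{ that vanish on }\partial K,\tag{6.4}
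$$
where the differential operators act within $H$.

Let $\nu_1,\nu_2$ be the other barycentric coordinates of $K$. Then $\nabla t\cdot\mathbf w=t\nu_1\nu_2\,p$ with $p\in P_{k-2}(K)$, where $p=0$ if $k=1$. Integrate by parts and substitute $\nu_1=(1-t)s$, $\nu_2=(1-t)(1-s)$. The integral in (6.4) becomes
$$
\int_0^1f'(t)\,t(1-t)^3\,\tilde p(t)\,dt
$$
with a polynomial $\tilde p$ of degree at most $k-2$. This vanishes by the choice of $f$.

*Step 3: the velocity on $\partial K$.* Let $D\subset H$ be a disc of fixed radius that contains the cuts of all tetrahedra through $x_0$. Let $\mathbf v$ be the tangential part on $H$ of a continuous piecewise polynomial field of degree $k+1$, with $\|\nabla\mathbf v\|_{L^2(D)}\le1$. We show that
$$
\operatorname{osc}_{\partial K}\mathbf v\lesssim\varepsilon.\tag{6.5}
$$
Call a tetrahedron *large* if its intersection with $D$ contains a disc of radius $\gtrsim1$. On the cut of a large tetrahedron, $|\nabla\mathbf v|\lesssim1$ by norm equivalence for polynomials.

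The side of $K$ opposite $(\mu,\mu)$ lies in $F$, and so in the tetrahedron on the other side of $F$. That tetrahedron is large, because $-\varepsilon^2\le\xi_3\le0$ on the part of $H$ where $\varepsilon\le\xi_1+\xi_2\le1$. Hence $\mathbf v$ oscillates by $O(\varepsilon)$ on this side.

Next consider the side $\ell$ from $(\mu,\mu)$ to $(\varepsilon,0)$. The tetrahedra around the edge $[x_0,x_1]$ project to sectors in the $(\xi_2,\xi_3)$-plane. By Step 1, the direction $(-1,0)$ is interior to one of these sectors. For some fixed $\kappa>0$, the corresponding tetrahedron $T_1$ therefore contains the set
$$
\{\,|\xi_3|\le-\kappa\xi_2,\quad-\xi_2\le\kappa\xi_1,\quad\xi_1\le\tfrac12\,\}.
$$
For small $\varepsilon$ it follows that $T_1$ is large and contains the segment
$$
\ell_1=\{\varepsilon/4\le\xi_1\le\varepsilon/2,\ \xi_2=-\varepsilon^3/\kappa\}\subset H .
$$
So $\mathbf v$ is within $O(\varepsilon)$ of a constant on $\ell_1$.

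Let $\ell_2$ be the part of $\ell$ where $\varepsilon/4\le\xi_1\le\varepsilon/2$. Points of $\ell_1$ and $\ell_2$ with the same $\xi_1$ are $O(\varepsilon^3)$ apart. Integration in $\xi_2$ and the Cauchy–Schwarz inequality give
$$
\frac4\varepsilon\int_{\varepsilon/4}^{\varepsilon/2}\big|\mathbf v|_{\ell_2}-\mathbf v|_{\ell_1}\big|^2\,d\xi_1\lesssim\varepsilon^2\|\nabla\mathbf v\|_{L^2(D)}^2\le\varepsilon^2 .
$$
Thus $\mathbf v$ is within $O(\varepsilon)$ of a constant in the mean square sense on $\ell_2$. Now $\mathbf v$ is a polynomial on $\ell$, and $|\ell_2|\gtrsim|\ell|$. Hence its oscillation on $\ell$ is $O(\varepsilon)$. The third side is treated in the same way, with the edge $[x_0,x_2]$. This proves (6.5).

*Step 4: the divergence.* Choose a constant vector $\mathbf c$ with $|\mathbf v-\mathbf c|\lesssim\varepsilon$ on $\partial K$. Let $\tilde{\mathbf v}\in P_{k+1}(K)^2$ agree with $\mathbf v-\mathbf c$ at the Lagrange nodes on $\partial K$ and vanish at the interior nodes. Since $K$ is shape regular with diameter $\simeq\varepsilon$, we have $|\nabla\tilde{\mathbf v}|\lesssim1$. The field $\mathbf v-\mathbf c-\tilde{\mathbf v}$ vanishes on $\partial K$. By (6.4) and (6.3),
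$$
\Big|\int_Hq\operatorname{div}\mathbf v\,ds\Big|\le\Big|\int_Kq\operatorname{div}\tilde{\mathbf v}\,ds\Big|+\int_{\widetilde K\setminus K}|q\operatorname{div}\mathbf v|\,ds\lesssim|K|+|\widetilde K\setminus K|^{1/2}\lesssim\varepsilon^2 .
$$
By homogeneity and (6.3), the left side is $\lesssim\varepsilon\|q\|_{L^2(H)}\|\nabla\mathbf v\|_{L^2(D)}$ for every such field, normalized or not.

We may subtract from $\mathbf v$ any infinitesimal rigid motion of $H$, since these are affine and divergence free. Korn's inequality on the disc $D$ then gives
$$
\Big|\int_Hq\operatorname{div}\mathbf v\,ds\Big|\lesssim\varepsilon\,\|q\|_{L^2(H)}\|E_s(\mathbf v)\|_{L^2(D)}.\tag{6.6}
$$

*Step 5: scaling.* Dilate by $h$, and move the mesh so that the image of $D$ lies in $\Gamma_0$. For small $h$, the image of $T_0$ meets $\Gamma$ only in that disc. Estimate (6.6) is invariant under dilation. By (6.3),
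$$
s_h(q,q)\lesssim\rho_ph\,\varepsilon^{-6k},\qquad\|q\|_{L^2(\Gamma)}^2\gtrsim h^2\varepsilon^2 .
$$
Finally, subtract from $q$ its mean value. This changes neither $b(\mathbf v,q)$ nor $s_h(q,q)$. It reduces $\|q\|_{L^2(\Gamma)}^2$ by at most one half, since the support of $q$ covers less than half of $\Gamma$. We obtain (6.1) and (6.2). ∎

**Corollary 6.2.** *In the setting of Theorem 6.1, let $0\le\rho_p\le h$, and let $\tau,\rho_u\ge0$ be arbitrary. If (4.1) holds with the same $\beta$ for all positions of the mesh, then*
$$
\beta\le C(\rho_p/h)^{1/(6k+4)}.
$$
*Consequently, for $\tau\lesssim h^{-2}$ and $\rho_u\lesssim h^{-1}$, the trace Taylor–Hood pair of any degree is uniformly inf-sup stable as $h\to0$, for every smooth closed connected surface in $\mathbb R^3$ and every shape regular, quasi-uniform family of meshes, if and only if $\rho_p\gtrsim h$.*

*Proof.* We have $\|E_s(\mathbf P\mathbf v)\|_{L^2(\Gamma_0)}\le\|\mathbf v\|_A$ and $\|q\|_{L^2(\Gamma)}\le\|q\|_h$. Theorem 6.1 therefore gives
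$$
\beta\lesssim\varepsilon+(\rho_p/h)^{1/2}\varepsilon^{-3k-1}.
$$
Take $\varepsilon=\varepsilon_0(\rho_p/h)^{1/(6k+4)}$, or let $\varepsilon\to0$ if $\rho_p=0$. Sufficiency of $\rho_p\gtrsim h$ is Corollary 4.7. ∎

Since $E_s(\mathbf v)=E_s(\mathbf P\mathbf v)$ on $\Gamma_0$, the same conclusion holds for the inconsistent variant of the method in [16].

## 7. Conclusions and outlook

Trace Taylor–Hood elements of every degree are inf-sup stable on shape regular meshes, in every dimension and in every $L^r$, $1<r<\infty$. Quasi-uniformity, conditions on the cuts and the tangential penalty are not needed. For surfaces in $\mathbb R^3$, the pressure stabilization is needed, with exactly the scaling $\rho_p\gtrsim h$ proposed in [16].

Some questions remain. We have not tracked the dependence of the constants on $k$. The error bound for the penalty-free method assumes exact geometry, although its inf-sup condition does not. The counterexample uses a particular mesh and a surface with a planar piece, so it does not exclude a weaker stabilization for special meshes or surfaces. We do not claim that the exponent in Corollary 6.2 is optimal.
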